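\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Wbf}{\mathbf{W}^{\ge 6}_{\mathrm{bf}}}
\newcommand{\cone}[1]{\widehat{#1}}

\begin{document}
\title{Syntactic complexity of bifix-free languages: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Szyku{\l}a and Wittnebel that, for $n\ge 6$,
the largest syntactic semigroup of a bifix-free language with state complexity $n$ has
$(n-1)^{n-3}+(n-2)^{n-3}+(n-3)2^{n-3}$ elements.
We encode the transformations of a minimal automaton as partial endomorphisms of a graph
and bound their number by induction.
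The argument covers all $n\ge 6$ without a computer, and it also shows that the largest
transition semigroup is unique.
\end{abstract}

\maketitle

\section{Introduction}

The number of elements in the syntactic semigroup of a regular language is called its
\emph{syntactic complexity}. Equivalently, it is the number of transformations that
non-empty words induce on the states of the minimal automaton~\cite{Pin97}. The number of
these states is the \emph{state complexity} of the language. For a class of languages, one
asks for the largest syntactic complexity of a member with state complexity $n$.

We consider \emph{bifix-free} languages, in which no word is a proper prefix or a proper
suffix of another. Brzozowski, Li, and Ye~\cite{BLY12} constructed such languages with
syntactic complexity
\[
(n-1)^{n-3}+(n-2)^{n-3}+(n-3)2^{n-3}
\]
and conjectured that they are optimal for $n\ge 6$. Szyku{\l}a and
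Wittnebel~\cite{SzWi19} proved the conjecture, along with the uniqueness of the largest
semigroup; their result underlies the construction of most complex bifix-free languages
in~\cite{FeSz17}. For $n\ge 8$ they map an arbitrary transition semigroup injectively into
the conjectured one. The map is defined in 23 cases, whose images have to be told apart.
The values $n=6,7$ are handled by a computer program.

Our proof keeps one notion from that approach: the \emph{colliding pairs} of states, which
come from the work of Brzozowski and Szyku{\l}a on suffix-free languages~\cite{BrSz18}.
Both~\cite{BrSz18} and~\cite{SzWi19} rely on the fact that colliding states can be merged
only in the empty state. We use a little more: unless it meets the final or the empty state,
the image of a colliding pair is again colliding. This leads to the following contributions.
\begin{enumerate}
\item We bound the size of the transition semigroup by the number of partial endomorphisms
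of the cone over the graph of colliding pairs (Lemma~\ref{lem:encoding}).
\item We prove that, among cones with a given number of vertices (at least four), the star
alone has the most partial endomorphisms (Lemma~\ref{lem:count}). Induction applies because
a vertex together with its neighbors is again a cone.
\item We deduce the tight bound and the uniqueness for every $n\ge 6$
(Theorems~\ref{thm:main} and~\ref{thm:unique}).
\end{enumerate}

The graph problem has close relatives. The monoid of partial endomorphisms of a star was
studied and counted by Dimitrova, Fernandes, and Koppitz~\cite{DFK24}. Csikv\'ari and
Lin~\cite{CsLi14} showed that the star has the most endomorphisms among trees of a given
order. They sort the maps by the image of a vertex of maximum degree, and Case~2 of
Lemma~\ref{lem:count} uses the same device. Our proofs do not depend on any of these results.

\section{Preliminaries}

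Let $\cD=(Q,\Sigma,\delta,0,F)$ be a complete deterministic finite automaton (DFA) with
states $Q=\{0,\dots,n-1\}$ and initial state $0$. Words and transformations act on the
right: $qt$ is the image of $q$ under $t$, and $q(st)=(qs)t$. The transformations induced by
non-empty words form the \emph{transition semigroup} $T(\cD)$. A DFA is \emph{minimal} if
all its states are reachable and no two of them accept the same words. In that case
$|T(\cD)|$ is the syntactic complexity of its language.

Throughout, $n\ge 3$. We put $Q_M=\{1,\dots,n-3\}$ and
\[
w_m=(m+2)^m+(m+1)^m+m2^m,
\]
so the bound to be proved is $w_{n-3}$.

\subsection{Bifix-free languages and semigroups}

The facts in this subsection are known~\cite{BLY12}; we include proofs for completeness.

\begin{lemma}\label{lem:basic}
Let $\cD$ be a minimal DFA of a bifix-free language. Its states can be numbered so that
$F=\{n-2\}$ and every $t\in T(\cD)$ satisfies:
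\begin{enumerate}
\item $(n-2)t=(n-1)t=n-1$ and $0\notin Qt$;
\item if $q\ne 0$ and $0t=qt$, then $0t=n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By prefix-freeness, a final state accepts only the empty word $\eps$. So there is just one
final state, and every letter sends it to the \emph{empty} state, which accepts nothing and
is fixed by all letters. Neither state is initial, since $n\ge 3$ states are reachable. We
call them $n-2$ and $n-1$.

Suppose that $0xy=0y\ne n-1$ for words $x\ne\eps$ and $y$. This state accepts some word $z$,
so both $xyz$ and $yz$ are in the language, which is impossible. Choosing $x$ with $0x=q$
gives~(2). Choosing $y=\eps$ shows that no non-empty word leads from $0$ to $0$. As every
state is reachable, $0\notin Qt$.
\end{proof}

We use this numbering from now on. Let $\Wbf(n)$ consist of all transformations $t$ of $Q$
that satisfy Lemma~\ref{lem:basic}(1) and have one of the following types:
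\begin{itemize}
\item Type 1: $0t=n-1$;
\item Type 2: $0t=n-2$ and $n-2\notin Q_Mt$;
\item Type 3: $0t\in Q_M$ and $Q_Mt\subseteq\{n-2,n-1\}$.
\end{itemize}
The types contain $(n-1)^{n-3}$, $(n-2)^{n-3}$, and $(n-3)2^{n-3}$ transformations, so
$|\Wbf(n)|=w_{n-3}$.

\begin{proposition}\label{pro:witness}
There is a bifix-free language whose minimal DFA has transition semigroup $\Wbf(n)$.
\end{proposition}

\begin{proof}
Let $s,t\in\Wbf(n)$. If $s$ has Type~1 or~2, then $st$ has Type~1. If $s$ has Type~3, then
$Q_Mst\subseteq\{n-1\}$, which every type allows. Hence $\Wbf(n)$ is a semigroup. Take the
DFA with one letter for each of its elements and with $F=\{n-2\}$.

Every state other than $0$ is reached from $0$ by a letter. For $q\le n-3$, the letter that
sends $q$ to $n-2$ and all other states to $n-1$ is accepted only from $q$, while $\eps$ is
accepted only from $n-2$. So the DFA is minimal. Its language is prefix-free, because $n-2$
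accepts only $\eps$. If $y$ and $xy$ were both accepted with $x\ne\eps$, then $y$ would map
both $0$ and $0x\ne 0$ to $n-2$. Neither the identity nor an element of $\Wbf(n)$ does this,
so the language is suffix-free.
\end{proof}

\subsection{Cones and partial homomorphisms}

Graphs are finite, undirected, and without loops. A \emph{partial homomorphism} from $G$ to
$H$ is a map $V(G)\to V(H)\cup\{\bot\}$ that \emph{respects} every edge of $G$: either some
end of the edge is mapped to $\bot$, or its ends are mapped to adjacent vertices. We write
$h(G,H)$ for the number of these maps. When $H=G$ they are called \emph{partial
endomorphisms}.

The \emph{cone} $\cone G$ is obtained from $G$ by adding an \emph{apex} $a$ adjacent to all
vertices. For $p\in V(G)$, let $G_p$ be the subgraph of $G$ induced by $p$ and its
neighbors. Then
\begin{equation}\label{eq:split}
h(\cone G,\cone G)=h(G,\cone G)+h(G,G)+\sum_{p\in V(G)}h(G,G_p).
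\end{equation}
The terms count the maps that send $a$ to $\bot$, to $a$, and to $p$, respectively. Indeed,
if $a$ is sent to $p$, then every other vertex is sent to $\bot$ or to a neighbor of $p$ in
$\cone G$, and these neighbors induce a copy of $G_p$ with $a$ in place of $p$.

If $G$ has $m$ vertices and no edges, then $\cone G$ is a \emph{star},
and~\eqref{eq:split} gives $h(\cone G,\cone G)=w_m$. The partial endomorphisms of the
complete graph $K_k$ are the partial injections. Their number $\sum_i\binom ki^2\,i!$ equals
$2,7,34,209$ for $k=1,2,3,4$.

Let $c_m$ be the maximum of $h(\cone G,\cone G)$ over all graphs $G$ with $m$ vertices. The
only non-complete cone with $m\le 2$ is a star with $w_2=33$ partial endomorphisms. Thus
\[
c_0=2,\qquad c_1=7,\qquad c_2=34.
\]

\section{Upper bound on the syntactic complexity of bifix-free languages}

Let $\cD$ be a minimal DFA of a bifix-free language. As in~\cite{BrSz18,SzWi19}, two
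distinct states $p,q\in Q_M$ \emph{collide} if $\{p,q\}=\{0s,rs\}$ for some $s\in T(\cD)$
and $r\in Q_M$. The \emph{collision graph} of $\cD$ has vertex set $Q_M$, and its edges are
the colliding pairs.

\begin{lemma}\label{lem:encoding}
If $G$ is the collision graph of $\cD$, then $|T(\cD)|\le h(\cone G,\cone G)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(1), each $t\in T(\cD)$ is determined by its restriction
\[
Q_M\cup\{0\}\longrightarrow Q_M\cup\{n-2,n-1\}.
\]
Rename the argument $0$ as $a$, and the values $n-2$ and $n-1$ as $a$ and $\bot$,
respectively. The result is a map $\bar t\colon V(\cone G)\to V(\cone G)\cup\{\bot\}$ that
determines $t$. It remains to check that $\bar t$ respects all edges.

Consider an edge $\{a,r\}$ with $r\in Q_M$, and suppose that neither $0t$ nor $rt$ is $n-1$.
By Lemma~\ref{lem:basic}(2), these two states are distinct. Either one of them is $n-2$,
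which becomes the apex, or both lie in $Q_M$ and collide by definition. So $\bar t$ respects
$\{a,r\}$.

Every other edge has the form $\{0s,rs\}\subseteq Q_M$ with $s\in T(\cD)$ and $r\in Q_M$.
Its image under $\bar t$ is the image of $\{a,r\}$ under $\overline{st}$. Since
$st\in T(\cD)$, the previous paragraph applies.
\end{proof}

Before counting partial endomorphisms, we record an estimate.

\begin{lemma}\label{lem:estimate}
For $d\ge 3$ we have $w_d<(d+3)^d$.
\end{lemma}

\begin{proof}
Expanding $((d+2)\pm1)^d$ by the binomial theorem gives
\[
(d+3)^d-(d+1)^d\ \ge\ 2d(d+2)^{d-1}\ =\ (d+2)^d+(d-2)(d+2)^{d-1}.
\]
The last term exceeds $d2^d$, because $d-2\ge d/3$ and $(d+2)^{d-1}\ge 5^{d-1}>3\cdot 2^d$.
\end{proof}

Edges of $G$ decrease the first two terms of~\eqref{eq:split}, but they may increase the
sum. The next lemma says that the decrease is the greater of the two.

\begin{lemma}\label{lem:count}
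If a graph $G$ has $m\ge 3$ vertices and at least one edge, then
$h(\cone G,\cone G)<w_m$.
\end{lemma}

\begin{proof}
We use induction on $m$. The induction hypothesis and Lemma~\ref{lem:estimate} give
\begin{equation}\label{eq:ih}
c_d=w_d<(d+3)^d\qquad\text{for }3\le d<m;
\end{equation}
for $m=3$ this assumes nothing.

If $p$ has degree $d$ in $G$, then $G_p$ is a cone over $d$ vertices. A partial homomorphism
from $G$ to $G_p$ restricts to a partial endomorphism of $G_p$, and it takes one of $d+2$
values on each of the remaining vertices. Therefore
\begin{equation}\label{eq:local}
h(G,G_p)\le c_d\,(d+2)^{m-1-d}.
\end{equation}
Fix a vertex $v$ of maximum degree in $G$.

\medskip\noindent\textbf{Case 1}: $v$ has degree $m-1$.

At most $(m+2)^{m-1}$ partial homomorphisms from $G$ to $\cone G$ send $v$ to $\bot$. If $v$
is sent to one of the $m+1$ vertices, then no other vertex can take the same value. Hence
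$h(G,\cone G)\le (m+2)^{m-1}+(m+1)^m$. Moreover, $G$ is itself a cone, so
$h(G,G_p)\le h(G,G)\le c_{m-1}$ for every $p$. For $m\ge 4$, it follows
from~\eqref{eq:split} and~\eqref{eq:ih} that
\[
h(\cone G,\cone G)<(m+2)^{m-1}+(m+1)^m+(m+1)(m+2)^{m-1}=(m+2)^m+(m+1)^m<w_m.
\]
For $m=3$ we have $w_3=213$, and $G$ is a triangle or a path. The triangle gives
$h(K_4,K_4)=209$. For the path, the bounds above give $h(G,\cone G)\le 89$ and
$h(G,G)=h(G,G_v)\le 34$, and~\eqref{eq:local} gives $h(G,G_p)\le 21$ for both ends $p$. The
total is at most $89+2\cdot 34+2\cdot 21=199$.

\medskip\noindent\textbf{Case 2}: $v$ has degree at most $m-2$.

For $p\in V(G)$, let $A_p$ and $B_p$ count the partial homomorphisms from $G$ to $\cone G$
and from $G$ to $G$, respectively, that send $v$ to $p$. Bounding trivially the number of
those that send $v$ to $a$ or $\bot$, we obtain from~\eqref{eq:split}
\begin{equation}\label{eq:sum}
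h(\cone G,\cone G)\le 2(m+2)^{m-1}+(m+1)^{m-1}+\sum_{p\in V(G)}\bigl(A_p+B_p+h(G,G_p)\bigr).
\end{equation}
If each of the $m$ summands were $(m+2)^{m-1}+(m+1)^{m-1}+2^m$, the right-hand side would be
exactly $w_m$. We compare each summand with this number.

Let $p$ have degree $d$, and put $r=m-1-d\ge 1$. By the choice of $v$, we can fix $d$
neighbors of $v$. When $v$ is sent to $p$, each of them is sent to $\bot$ or to a neighbor
of $p$ in the target graph. There are $r$ further vertices, so
\[
A_p\le (d+2)^d(m+2)^r,\qquad B_p\le (d+1)^d(m+1)^r.
\]
By~\eqref{eq:local} and~\eqref{eq:sum}, and since some vertex has positive degree, it
suffices to prove that
\[
c_d\,(d+2)^r\ \le\ S:=\bigl((m+2)^d-(d+2)^d\bigr)(m+2)^r
+\bigl((m+1)^d-(d+1)^d\bigr)(m+1)^r+2^m,
\]
with strict inequality when $d\ge 1$.

For $d=0$, both sides equal $2^m$. For $d=1$, we use $m\ge 3$ and the convexity of
$x\mapsto x^r$:
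\[
S=(m-1)\bigl((m+2)^r+(m+1)^r\bigr)+4\cdot 2^r\ \ge\ 4\,(4^r+2^r)\ \ge\ 8\cdot 3^r\ >\ c_1\,3^r.
\]
For $d\ge 2$, the inequality $m\ge d+2$ gives
\[
\frac{S}{(d+2)^r}\ >\ (d+4)^d+(d+3)^d-(d+2)^d-(d+1)^d.
\]
If $d=2$, the right-hand side is $36>c_2$. If $d\ge 3$, then
$(d+3)^d>(d+2)^d+(d+1)^d$ by Lemma~\ref{lem:estimate}. So the right-hand side exceeds
$(d+4)^d$, which exceeds $c_d$ by~\eqref{eq:ih}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\ge 6$. The maximum syntactic complexity of a bifix-free language with state
complexity $n$ equals $(n-1)^{n-3}+(n-2)^{n-3}+(n-3)2^{n-3}$.
\end{theorem}

\begin{proof}
Let $\cD$ be a minimal DFA of such a language. Its collision graph $G$ has $n-3\ge 3$
vertices. The number $h(\cone G,\cone G)$ equals $w_{n-3}$ if $G$ has no edges, and by
Lemma~\ref{lem:count} it is smaller otherwise. Thus $|T(\cD)|\le w_{n-3}$ by
Lemma~\ref{lem:encoding}. Proposition~\ref{pro:witness} shows that equality is attained.
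\end{proof}

\section{Uniqueness of maximal semigroups}

Since the inequality in Lemma~\ref{lem:count} is strict, we also recover the uniqueness
result of~\cite{SzWi19} for $n\ge 6$.

\begin{theorem}\label{thm:unique}
Let $\cD$ be a minimal DFA of a bifix-free language, with $n\ge 6$ states numbered as in
Lemma~\ref{lem:basic}. If $|T(\cD)|=w_{n-3}$, then $T(\cD)=\Wbf(n)$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:encoding} and~\ref{lem:count}, no two states collide. We conclude as
in~\cite{SzWi19}. Let $t\in T(\cD)$. If $0t=n-1$, then $t$ has Type~1. Otherwise
$0t\notin Q_Mt$ by Lemma~\ref{lem:basic}(2). If $0t=n-2$, this says that $t$ has Type~2. If
$0t\in Q_M$, then any state of $Q_Mt\cap Q_M$ would collide with $0t$, so $t$ has Type~3.
Hence $T(\cD)\subseteq\Wbf(n)$, and the two sets have the same size.
\end{proof}

\section{Conclusions}

The syntactic complexity of bifix-free languages with $n\ge 6$ states is the number of
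partial endomorphisms of a star with $n-3$ leaves. The three terms of the formula correspond
to sending the center to $\bot$, to itself, or to a leaf. The graphs also account for the
threshold: at $n=5$ the complete graph has more partial endomorphisms than the star ($34$
against $33$), while at $n=6$ it has fewer ($209$ against $213$). We made no attempt to
economize on letters in Proposition~\ref{pro:witness}; the smallest possible alphabet is
determined in~\cite{SzWi19}.

\end{document}
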